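# Short proofs of Schlosser's elliptic path formula and multivariate ${}_{10}V_9$ summation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlosser evaluated the generating function of lattice paths with elliptic weights. From it he derived the Frenkel–Turaev summation and a multivariate extension. We give simpler proofs of these results in full generality. The path formula is read off from a single path of a walk whose endpoint is forced. The multivariate sum is a determinant whose rows vanish at explicit points, and these zeros determine it. Our proof of that sum needs neither the Frenkel–Turaev summation nor Warnaar's elliptic determinant evaluation.

## 1. Statements and comparison with earlier proofs

### Notation

Fix $0<|p|<1$ and put
$$\theta(x)=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x),\qquad (x)_n=\prod_{j=0}^{n-1}\theta(xq^j),\qquad (x)_{-n}=\frac1{(xq^{-n})_n}.$$
Several arguments denote a product, and $a/bc$ means $a/(bc)$. The zeros of $\theta$ are simple and form the set $p^{\mathbb Z}$. We use $\theta(px)=\theta(1/x)=-\theta(x)/x$ and the classical addition formula [WW, p. 451, Example 5]
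$$\theta(xy,x/y,uv,u/v)=\theta(xv,x/v,uy,u/y)+\frac uy\,\theta(yv,y/v,xu,x/u).\tag{1}$$

All results are identities of meromorphic functions, so we may assume that the parameters are generic. The case $p=0$ follows by continuity.

### The theorems

Paths in $\mathbb Z^2$ take unit steps east or north. Vertical edges have weight $1$, and the edge $(i-1,j)\to(i,j)$ has weight
$$w(i,j)=\frac{\theta(aq^{i+2j},bq^{2i},bq^{2i-1},aq^{1-i}/b,aq^{-i}/b)}{\theta(aq^i,bq^{2i+j},bq^{2i+j-1},aq^{1+j-i}/b,aq^{j-i}/b)}\,q^j .$$
The weight $w(P)$ of a path is the product of its edge weights. The main theorem of [S] is the following.

**Theorem A** ([S, Theorem 2.1]). *Let $l,k,n,m$ be integers with $n-l+m-k\ge0$. The total weight of the paths from $(l,k)$ to $(n,m)$ is*
$$
\begin{aligned}
Z={}&\frac{(q^{1+n-l},aq^{1+n+2k},bq^{1+n+k+l},aq^{1+k-n}/b)_{m-k}}{(q,aq^{1+l+2k},bq^{1+2n+k},aq^{1+k-l}/b)_{m-k}}\\
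&\times\frac{(aq^{1+l+2k},aq^{1-n}/b,aq^{-n}/b)_{n-l}}{(aq^{1+l},aq^{1+k-n}/b,aq^{k-n}/b)_{n-l}}\,
\frac{(bq^{1+2l})_{2n-2l}}{(bq^{1+k+2l})_{2n-2l}}\,q^{(n-l)k}.
\end{aligned}\tag{2}
$$

Schlosser's principal application is a multiple sum. Let $r\ge1$ and $s\ge0$ be integers, and put
$$m=r+s-1,\qquad e=\frac{a^2q^{2+s-r}}{bcd},\qquad \{u\}_k=\frac{(u)_k}{(aq/u)_k}.$$
Several arguments in braces again denote a product. For $\mathbf k=(k_0,\dots,k_{r-1})$ let
$$T(\mathbf k)=\prod_{i<j}\theta(q^{k_i-k_j},aq^{k_i+k_j})^2\ \prod_{i=0}^{r-1}q^{(2i+1)k_i}\frac{\theta(aq^{2k_i})}{\theta(a)}\{a,b,c,d,e,q^{-m}\}_{k_i},$$
and write $T_0=T(0,1,\dots,r-1)$.

**Theorem B** ([S, Theorem 3.1]). *We have*
$$\sum_{0\le k_0<\dots<k_{r-1}\le m}\frac{T(\mathbf k)}{T_0}
=\prod_{i=0}^{r-1}\frac{(aq^{r+i},\,aq^{1-i}/bc,\,aq^{1-i}/bd,\,aq^{1-i}/cd)_s}{(aq^{1+i}/b,\,aq^{1+i}/c,\,aq^{1+i}/d,\,aq^{2-r-i}/bcd)_s}.\tag{3}$$

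Schlosser prints (3) multiplied by $T_0$, and the Appendix checks that the two forms agree. The case $r=1$ is the ${}_{10}V_9$ summation of Frenkel and Turaev [FT].

### Previous proofs

Schlosser proves Theorem A by induction. One takes (2) as given, checks it on the boundary, and substitutes it at three neighbouring points into the last-step recursion. After a cancellation of common factors, which is left to the reader, the recursion becomes (1). Hoshi, Katori, Koornwinder and Schlosser [HKKS, §2] use (1) to construct step weights that sum to one. They too evaluate their path sums by an inductive verification, which uses (1) a second time.

Theorem B is the case $t=q$ of a conjecture of Warnaar [W]. Rosengren [R1] proved the conjecture, and there are further proofs by Rains [Ra], Coskun and Gustafson [CG], and Ito and Noumi [IN]. Schlosser's derivation of Theorem B uses Theorem A, the Lindström–Gessel–Viennot theorem, Warnaar's elliptic determinant evaluation, and analytic continuation.

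The simplest earlier approach that I know is the determinantal one presented by Rosengren [R2], which parallels a proof of Noumi [N] for integrals. It also gives a more general transformation. Applied to Theorem B, it writes the sum as a determinant by the Cauchy–Binet formula and evaluates every entry by the Frenkel–Turaev summation. It uses Warnaar's determinant evaluation both for the Cauchy–Binet minors and for the resulting determinant of products.

### What is new

The theorems are known. The contribution lies in the proofs, which are independent of each other.

* **Theorem A is derived instead of verified.** We choose a walk that is forced to end at a prescribed point. The two lines of (2) then appear, exactly as printed, as products along one path. There is no induction on (2) and no cancellation of shifted factorials. The same walk with its parameters left free gives the Frenkel–Turaev summation, without the two analytic continuations from integer parameters used in [S].

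* **Theorem B is proved without either of the two special-function results used in [R2].** We keep the Cauchy–Binet step, but evaluate no matrix entry and compute no change-of-basis constant. Besides (1), the tools are the ordinary Vandermonde determinant, Lagrange interpolation and Liouville's theorem. There is no induction, and $r=1$ is proved together with all other $r$.

We do not treat general $t$, or the transformation that [S] quotes without proof as its Theorem 3.2. The determinant formulas of [S, Proposition 2.1] are neither used nor reproved.

Several ingredients are borrowed. Step weights of the form (4) below appear, in other coordinates, in [HKKS]. Comparing elliptic weights by local flips is standard for lozenge tilings [BGR, B]. Obtaining a product formula from "total probability one" is in the spirit of [GNW]. In Section 3, the coordinate $\xi$ can be found in [B, §1], the basis $F_i$ is the one in [R2], and evaluating a determinant from its zeros is the "identification of factors" of [K].

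## 2. Proof of Theorem A

If $m<k$, then $1/(q)_{m-k}=0$. If $n<l$, then $(q^{1+n-l})_{m-k}=0$, because $m-k\ge l-n$. The other factors of (2) are finite in both cases, so both sides vanish. Assume now that $n\ge l$ and $m\ge k$.

Traverse paths backwards from $(n,m)$. For parameters $K$ and $L$, give the south step and the west step out of $(i,j)$ the complex *masses*
$$
\begin{aligned}
S(i,j)&=\frac{\theta(q^j/K,\ aKLq^j,\ aq^j/bL,\ bq^{2i+j})}{\theta(q^{i+j}/KL,\ aKq^{i+j},\ bLq^{i+j},\ aq^{j-i}/b)},\\[1mm]
W(i,j)&=\frac{q^j}{K}\,\frac{\theta(q^i/L,\ bKLq^i,\ aKq^{-i}/b,\ aq^{i+2j})}{\theta(q^{i+j}/KL,\ aKq^{i+j},\ bLq^{i+j},\ aq^{j-i}/b)}.
\end{aligned}\tag{4}
$$
The mass $\pi(P)$ of a path is the product of the masses of its steps.

**The total mass is one.** Formula (1) with $(x,y,u,v)=\sqrt{aL}\,(q^{i+j}/L,\ K,\ q^j,\ bq^i/a)$ says that $S+W=1$. Hence the walks of any fixed length from $(n,m)$ have total mass $1$.

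**Mass is proportional to weight.** Compare the two routes from $(i,j)$ to $(i-1,j-1)$. In each numerator and denominator of (4), the first three theta factors depend only on $j$, only on $i$, or only on $i+j$. They contribute equally to the two routes, so
$$\frac{W(i,j)\,S(i-1,j)}{S(i,j)\,W(i,j-1)}
=q\,\frac{\theta(aq^{i+2j},\,bq^{2i+j-2},\,aq^{j-i-1}/b)}{\theta(aq^{i+2j-2},\,bq^{2i+j},\,aq^{j-i+1}/b)}
=\frac{w(i,j)}{w(i,j-1)}.$$
Any two paths with the same endpoints are connected by such flips. Therefore $\pi(P)/w(P)$ depends only on the endpoints of $P$. Let $P_0$ be the path between $(l,k)$ and $(n,m)$ that passes through the corner $(n,k)$. Then
$$\text{the mass arriving at }(l,k)\ =\ \frac{\pi(P_0)}{w(P_0)}\,Z.\tag{5}$$

**Force the endpoint.** Take $K=q^k$ and $L=q^l$, and walk $n-l+m-k$ steps. Every step starts at a point with $i+j>l+k$, so no denominator in (4) vanishes. At such points $S=0$ on the row $j=k$, and $W=0$ on the column $i=l$. Thus all the mass arrives at $(l,k)$, and (5) equals $1$. Since $W=1-S=1$ on the row $j=k$, we obtain
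$$Z=\frac{w(P_0)}{\pi(P_0)}=\prod_{j=k+1}^{m}\frac1{S(n,j)}\ \prod_{i=l+1}^{n}w(i,k).$$
Factor by factor, the first product is the first line of (2) and the second product is the second line. ∎

### The Frenkel–Turaev summation from the same walk

This subsection recovers the lattice path proof of the ${}_{10}V_9$ summation. It is not used later.

Leave $K$ and $L$ free, and walk $N$ steps from $(0,N)$. Let $Q_t$ be the mass arriving at $(-t,t)$, so that $\sum_{t=0}^NQ_t=1$. Here $\pi(P_0)=\prod_{j=t+1}^NS(0,j)\prod_{i=0}^{t-1}W(-i,t)$, and $Z/w(P_0)$ is the first line of (2). So (5) gives
$$Q_t=\frac{q^{t^2}(aq^{1+t})_N\,(q^{1+t}/K,\,aKLq^{1+t},\,aq^{1+t}/bL,\,q^{1+t},\,bq)_{N-t}\,(q^{1-t}/L,\,bKLq^{1-t},\,aK/b)_t}
{K^t\,(q/KL,\,aKq,\,bLq)_N\,(q,\,aq^{1+t},\,aq^{1+2t}/b)_{N-t}\,(aq^t/b)_t}.$$

Put $(\alpha,\beta,\gamma,\delta,\varepsilon)=(a/b,\ aK/b,\ 1/bKL,\ L,\ aq^{N+1})$. These parameters are arbitrary subject to $\beta\gamma\delta\varepsilon=\alpha^2q^{N+1}$. Splitting factorials and using the reversal rule
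$$(x)_t=(-x)^tq^{\binom t2}(q^{1-t}/x)_t,\tag{6}$$
we have
$$\frac{(aq^{1+t})_N}{(aq^{1+t})_{N-t}}=(\varepsilon)_t,\qquad
\frac{(\alpha q)_N}{(\alpha q^t)_t(\alpha q^{1+2t})_{N-t}}=\frac{\theta(\alpha q^{2t})\,(\alpha)_t}{\theta(\alpha)\,(\alpha q^{N+1})_t},$$
$$\frac{(q^{1+t},bq)_{N-t}}{(q)_{N-t}(bq)_N}=\frac{b^{-t}(q^{-N})_t}{(\alpha q/\varepsilon)_t},\qquad
(q^{1-t}/L,\,bKLq^{1-t})_t=(bK)^tq^{t-t^2}(\gamma,\delta)_t .$$
Hence $\sum_tQ_t/Q_0=1/Q_0$ is the Frenkel–Turaev summation
$$\sum_{t=0}^N\frac{\theta(\alpha q^{2t})}{\theta(\alpha)}
\frac{(\alpha,\beta,\gamma,\delta,\varepsilon,q^{-N})_t\;q^t}{(q,\alpha q/\beta,\alpha q/\gamma,\alpha q/\delta,\alpha q/\varepsilon,\alpha q^{N+1})_t}
=\frac{(\alpha q,\alpha q/\beta\gamma,\alpha q/\beta\delta,\alpha q/\gamma\delta)_N}{(\alpha q/\beta,\alpha q/\gamma,\alpha q/\delta,\alpha q/\beta\gamma\delta)_N}.$$

## 3. Proof of Theorem B

Fix generic $a,b,d,q$. Regard both sides of (3) as functions of $c\in\mathbb C^*$, noting that the product $ce$ is constant. We show that their quotient is an elliptic function without poles.

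### Step 1. Passing to polynomials

Put $\langle x,y\rangle=x^{-1}\theta(x/y,axy)=-\langle y,x\rangle$. Multiplying all four variables in (1) by $\sqrt a$ gives
$$\langle x,y\rangle\langle u,v\rangle=\langle x,u\rangle\langle y,v\rangle-\langle x,v\rangle\langle y,u\rangle .$$
Fix generic $u_0,v_0$, and set $g(x)=\langle x,v_0\rangle$ and $\xi(x)=\langle x,u_0\rangle/(\langle x,v_0\rangle\langle u_0,v_0\rangle)$. Then
$$\langle x,y\rangle=g(x)\,g(y)\,\bigl(\xi(x)-\xi(y)\bigr).\tag{7}$$

For $0\le k\le m$ write $g_k=g(q^k)$ and $\xi_k=\xi(q^k)$. The $g_k$ are nonzero and the $\xi_k$ are distinct. Let $V_n$ be the space of sequences $k\mapsto g_k^nP(\xi_k)$, where $P$ is a polynomial of degree at most $n$. Clearly $V_nV_{n'}\subseteq V_{n+n'}$. We need two facts about these spaces.

First, $\{uq\}_k/\{u\}_k=\theta(uq^k,aq^k/u)/\theta(u,a/u)$. So for $n\ge0$,
$$\Phi_{u,n}(k):=q^{-nk}\frac{\{uq^n\}_k}{\{u\}_k}=\prod_{t=0}^{n-1}\frac{\langle q^k,q^{-t}/u\rangle}{\langle 1,q^{-t}/u\rangle}$$
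lies in $V_n$, by (7). Since $\{u\}_k=1/\{aq/u\}_k$, it follows that
$$uv=aq^{1+n}\quad\Longrightarrow\quad q^{-nk}\{u,v\}_k=\Phi_{aq/u,\,n}(k)\in V_n.\tag{8}$$

Second, put $\nu_k=q^{mk}\{a,q^{-m}\}_k\,\theta(aq^{2k})/\theta(a)$. Directly from the definitions,
$$\prod_{\substack{0\le j\le m\\ j\ne k}}\langle q^k,q^j\rangle
=q^{-mk}\,(q)_k\,(q^{k-m})_{m-k}\,\frac{(aq^k)_{m+1}}{\theta(aq^{2k})}
=\frac{(q^{-m},aq)_m}{\nu_k}.$$
By (7), $\nu_k$ is therefore $g_k^{1-m}/\prod_{j\ne k}(\xi_k-\xi_j)$ times a constant independent of $k$. If $\deg P<m$, the coefficient of $X^m$ in Lagrange's interpolation formula for $P(X)$ gives $\sum_kP(\xi_k)/\prod_{j\ne k}(\xi_k-\xi_j)=0$. Hence
$$\sum_{k=0}^m\nu_kH(k)=0\qquad\text{for all }H\in V_{m-1}.\tag{9}$$

### Step 2. The sum is a determinant

Put
$$\Delta(\mathbf k)=\prod_{i<j}\langle q^{k_i},q^{k_j}\rangle,\qquad \mu_k=\nu_k\,q^{(r-s)k}\{b,c,d,e\}_k .$$
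Since $m+r-s=2r-1$, we have $T(\mathbf k)=\Delta(\mathbf k)^2\prod_i\mu_{k_i}$.

For $0\le i<r$ let $F_i=\Phi_{b,i}\,\Phi_{d,r-1-i}\in V_{r-1}$. Up to a nonzero constant, the polynomial belonging to $F_i$ is
$$\prod_{0\le t<i}(X-y_t)\prod_{0\le t<r-1-i}(X-z_t),\qquad y_t=\xi(q^{-t}/b),\quad z_t=\xi(q^{-t}/d).$$
The values of these $r$ polynomials at $y_0,\dots,y_{r-1}$ form a triangular matrix with nonzero diagonal. So they are a basis of the polynomials of degree less than $r$. By Vandermonde's determinant and (7),
$$\det\bigl(F_i(k_j)\bigr)=C\,\Delta(\mathbf k),$$
where $C\neq0$ depends on neither $\mathbf k$ nor $c$. The Cauchy–Binet formula now gives
$$C^2\sum_{\mathbf k}T(\mathbf k)=\det_{0\le i,j<r}(M_{ij}),\qquad M_{ij}=\sum_{k=0}^m\mu_kF_i(k)F_j(k).\tag{10}$$

### Step 3. Where the rows vanish

Multiplication by $F_i$ shifts the parameters $b$ and $d$:
$$\mu_kF_i(k)=\nu_k\cdot q^{-(s-1)k}\,\{bq^i,\ c,\ dq^{r-1-i},\ e\}_k .$$
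The four parameters in braces have product $a^2q^{s+1}$. Suppose that $c\cdot bq^i$ or $c\cdot dq^{r-1-i}$ equals $aq^{1+n}$, where $0\le n<s$. Then the other two parameters have product $aq^{1+(s-1-n)}$.

Apply (8) to both pairs. It shows that $\mu F_i$ is $\nu$ times an element of $V_{s-1}$. So $\mu F_iF_j$ is $\nu$ times an element of $V_{r+s-2}=V_{m-1}$. By (9), **the whole $i$-th row of $M$ vanishes** at these $2s$ values of $c$.

Next, $\{pu\}_k=(p/a)^kq^{-k^2}\{u\}_k$, and this multiplier does not depend on $u$. The substitution $c\mapsto pc$ sends $e$ to $e/p$. It therefore fixes $\{c,e\}_k$, and hence fixes $M$ and every $T(\mathbf k)$. Consequently row $i$ vanishes at every zero of
$$R_i(c)=(aq^{1-i}/bc,\ aq^{2-r+i}/cd)_s .$$

The zeros of $R_i$ are simple and lie in the classes of $a/b$ and $a/d$ modulo $p^{\mathbb Z}q^{\mathbb Z}$. The zeros and poles of $\{c,e\}_k$ lie in the different classes of $1$, $a$, $a/bd$ and $a^2/bd$. So at a zero of $R=\prod_iR_i$ the entries of $M$ are holomorphic, and $T_0$ is finite and nonzero.

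Let $f(c)$ be the left side of (3). Dividing row $i$ of $M$ by $R_i$ in (10), we conclude that
$$f/R\ \text{ is holomorphic at every zero of }R.\tag{11}$$

### Step 4. Liouville's theorem

The term $T(\mathbf k)/T_0$ depends on $c$ only through the factor
$$\prod_{i=0}^{r-1}\frac{(cq^i,\ eq^i)_{k_i-i}}{(aq^{1+i}/c,\ aq^{1+i}/e)_{k_i-i}},\qquad\text{where } 0\le k_i-i\le s.\tag{12}$$
By (6), $(aq^{1+i}/e)_s$ is a monomial times $(aq^{2-r-i}/bcd)_s$. Hence $fD$ is holomorphic on $\mathbb C^*$, where
$$D=\prod_{i=0}^{r-1}D_i,\qquad D_i(c)=(aq^{1+i}/c,\ aq^{2-r-i}/bcd)_s .$$
By (11), $fD/R$ is also holomorphic on $\mathbb C^*$.

The two arguments of $R_i$ have the same product as the two arguments of $D_i$, and all four are proportional to $1/c$. So $R_i/D_i$ is invariant under $c\mapsto pc$, as is $f$. Thus $fD/R$ is holomorphic on the compact torus $\mathbb C^*/p^{\mathbb Z}$, and is therefore constant.

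The right side of (3) is also a constant multiple of $R/D$, as one sees by replacing $i$ with $r-1-i$ in its factor $(aq^{1-i}/cd)_s$. It remains to compare the two sides at one point, and we take $c=q^{1-r}$.

There the factor $(cq^{r-1})_{k_{r-1}-r+1}$ in (12) vanishes unless $k_{r-1}=r-1$. This forces $\mathbf k=(0,1,\dots,r-1)$, so $f=1$. The right side of (3) becomes
$$\prod_{i=0}^{r-1}\frac{(aq^{r+i},\,aq^{r-i}/b,\,aq^{1-i}/bd,\,aq^{r-i}/d)_s}{(aq^{1+i}/b,\,aq^{r+i},\,aq^{1+i}/d,\,aq^{1-i}/bd)_s}=1 .$$
This proves (3). ∎

## Appendix. The printed form of Theorem B

In [S, Theorem 3.1], where the $\lambda_i$ in the exponent should read $k_i$, the value of $\sum T(\mathbf k)$ is given as
$$q^{-4\binom r3}\Bigl(\frac a{bcdq}\Bigr)^{\binom r2}\prod_{i=1}^r
\frac{(q,b,c,d,e)_{i-1}\,(q,aq)_m\,(aq^{2-i}/bc,\,aq^{2-i}/bd,\,aq^{2-i}/cd)_{m+1-r}}{(q,\,aq/b,\,aq/c,\,aq/d,\,aq^{2-2r+i}/bcd)_{m+1-i}}.\tag{13}$$
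That statement also allows $r>m+1$. In that case the sum is empty, and (13) contains the factor $1/(q)_{m+1-r}=0$.

For $r\le m+1$ we check that (13) is $T_0$ times the right side of (3). Using $(q^{-j})_j^2=q^{-j(j+1)}(q)_j^2$ and $(a,aq^j)_j\,\theta(aq^{2j})=\theta(a)\,(aq)_{2j}$, we get
$$T_0=\prod_{j=0}^{r-1}q^{j^2}\,\frac{(aq)_{2j}\,(q,aq^j,b,c,d,e,q^{-m})_j}{(aq/b,aq/c,aq/d,aq/e,aq^{m+1})_j}.$$
Combine the $j$-th factor here with the $j$-th factor in (3), by means of
$$
\begin{aligned}
(aq/u)_j\,(aq^{1+j}/u)_s&=(aq/u)_{s+j}\qquad(u=b,c,d),\\
(aq/e)_j\,(aq^{2-r-j}/bcd)_s&=(-aq/e)^jq^{\binom j2}\,(aq^{2-r-j}/bcd)_{s+j},\\
(q^{-m})_j&=(-q^{-m})^jq^{\binom j2}\,(q)_m/(q)_{m-j},\\
(aq)_{2j}\,(aq^{r+j})_s/(aq^{m+1})_j&=(aq)_m/(aq^{2j+1})_{r-1-j}.
\end{aligned}
$$
The products $\prod_j(aq^j)_j$ and $\prod_j(aq^{2j+1})_{r-1-j}$ cancel, since both equal $\prod_{0\le i<j<r}\theta(aq^{i+j})$. The remaining factorials are those of (13): put $i=r-j$ in the ones of length $s+j$, and $i=j+1$ in the others. The remaining monomial is
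$$\prod_{j=0}^{r-1}q^{j(j+3-2r)}\Bigl(\frac a{bcdq}\Bigr)^j=q^{-4\binom r3}\Bigl(\frac a{bcdq}\Bigr)^{\binom r2},$$
as required.
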